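\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\BrPic}{BrPic}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{note}[thm]{Note}

\begin{document}

\title{The amalgamation problem for finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two fusion categories with a common fusion subcategory need not embed compatibly in any finite tensor category, so that B.~H.~Neumann's amalgamation theorem for finite groups has no analogue for tensor categories. One counterexample is the pair $\Vect_{S_3}$, $\Rep(S_3)$. The obstruction is a general theorem: a group of invertible objects of prime order $p$ which admits a duality object lies in a normal $p$-subgroup. In the positive direction we prove that any two graded extensions of a fusion category embed in a third. For a finite group $G$ with abelian Sylow $p$-subgroups this decides when $\Vect_G$ and a Tambara--Yamagami category can be amalgamated over $\Z/p$.
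\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}

Two finite groups with a common subgroup can always be embedded in one finite group so that the two copies of the subgroup coincide (\cite{Neumann}). In this paper we take up the same question for finite tensor categories over an algebraically closed field $k$ of characteristic $0$.

\medskip
\noindent\textbf{Amalgamation problem.} \textit{Let $\mc{B}$ and $\mc{C}$ be fusion categories containing a fusion category $\mc{A}$. Is there a fusion category, or at least a finite tensor category, which contains $\mc{B}$ and $\mc{C}$ compatibly with the two inclusions of $\mc{A}$?}
\medskip

We have not seen the problem posed in print in this form, and we know of no earlier answer. Free constructions (\cite{BJ}, \cite{Wang}) do not address it, since they generally have infinitely many simple objects. The closest work known to us is that of Liu \cite{Liu} and Izumi--Morrison--Penneys \cite{IMP} on finite quotients of the free product of $\Vect_{\Z/2}$ and the Fibonacci category, a question which goes back to Bisch and Haagerup. Liu showed that there are only three unitary ones. In that setting $\mc{A}=\Vect$, and over $\Vect$ the Deligne product $\mc{B}\boxtimes\mc{C}$ always solves the problem. For finite $p$-groups, on the other hand, Higman \cite{Higman} found that amalgamation within the class can fail.

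The answer is negative already for $\mc{A}=\Vect_{\Z/2}$. In \S\ref{sec:proof} we prove

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item Embed $\Vect_{\Z/2}$ in $\Vect_{S_3}$ by a transposition and in $\Rep(S_3)$ by the sign representation. No finite tensor category is an amalgam of these two embeddings.
\item Let $G$ be a non-abelian finite simple group, $b\in G$ an element of prime order $p$, and $\mc{T}$ a Tambara--Yamagami category over $\langle b\rangle$. There is no finite tensor category $\mc{D}$ with tensor functors $\Vect_G\to\mc{D}$ and $\mc{T}\to\mc{D}$, full or not, whose restrictions to $\Vect_{\langle b\rangle}$ are isomorphic.
\end{enumerate}
\end{thm}

Both statements follow from a restriction on the group $\Inv(\mc{D})$ of invertible objects of an arbitrary finite tensor category. A \textit{duality object} for a subgroup $A\le\Inv(\mc{D})$ is an object $\sigma$ with $\sigma\otimes\sigma^*\cong\bigoplus_{a\in A}a$ and $a\otimes\sigma\cong\sigma$ for all $a\in A$.

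\begin{thm}\label{thm:normal}
Let $\mc{D}$ be a finite tensor category and $p$ a prime. Let $N_p\le\Inv(\mc{D})$ be generated by all subgroups of order $p$ which admit a duality object and, when $p=2$, also by the sign objects of all tensor subcategories equivalent to $\Rep(S_3)$. Then $N_p$ is a normal $p$-subgroup of $\Inv(\mc{D})$.
\end{thm}

The proof examines the stabilizer of a largest simple object whose squared dimension is a power of $p$. It combines a divisibility property of stabilizers, known for Hopf algebras from \cite{NZ} and \cite{NR}, with an extremal argument in the spirit of Tutte \cite{Tutte} and Sims \cite{Sims}.

Amalgams do exist when both categories are built from invertible $\mc{A}$-bimodule categories. Using the extension theory of \cite{ENO} we prove in \S\ref{sec:graded}

\begin{thm}\label{thm:graded}
Let $\mc{B}_1$, $\mc{B}_2$ be graded extensions of a fusion category $\mc{A}$ by finite groups $G_1$, $G_2$. There are a finite group $\Gamma$ containing $G_1$ and $G_2$, and a $\Gamma$-extension of $\mc{A}$ whose restriction to $G_i$ is equivalent to $\mc{B}_i$ for $i=1,2$. In particular $\mc{B}_1$ and $\mc{B}_2$ have a fusion amalgam over $\mc{A}$.
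\end{thm}

In \S\ref{sec:TY} we combine the last two theorems. Write $O_p(G)$ for the largest normal $p$-subgroup of a finite group $G$.

\begin{thm}\label{thm:TY}
Let $G$ be a finite group, $b\in G$ an element of prime order $p$, and $\mc{T}$ a Tambara--Yamagami category over $\langle b\rangle$. If $\Vect_G$ and $\mc{T}$ have an amalgam over $\Vect_{\langle b\rangle}$, then $b\in O_p(G)$. If the normal closure of $b$ in $G$ is abelian, then they have a fusion amalgam. Hence, when $G$ has abelian Sylow $p$-subgroups, an amalgam exists if and only if $b\in O_p(G)$.
\end{thm}

As a consequence the failure of amalgamation is not special to $\Z/2$.

\begin{thm}\label{thm:base}
Let $H$ be a finite group with a nontrivial abelian normal subgroup, and let $\mc{A}$ be any fusion category Morita equivalent to $\Vect_H$, for instance $\Rep(H)$. Then $\mc{A}$ has two embeddings in fusion categories which have no amalgam.
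\end{thm}

The cases which these theorems leave undecided are recorded in Note \ref{note:open}.

\section{Preliminaries}\label{sec:prelim}

This section fixes conventions and collects known facts. Our general reference is \cite{EGNO}.

\subsection{Tensor categories and amalgams}
Tensor functors are exact and $k$-linear. A \textit{tensor subcategory} is a full subcategory containing $\unit$ and closed under direct sums, subquotients, tensor products and duals. If it is semisimple we call it a \textit{fusion subcategory}. An \textit{embedding} is a tensor functor which is an equivalence onto a tensor subcategory.

\begin{defn}
An \textit{amalgam} of two embeddings $i:\mc{A}\to\mc{B}$ and $j:\mc{A}\to\mc{C}$ is a finite tensor category $\mc{D}$ with embeddings $I:\mc{B}\to\mc{D}$ and $J:\mc{C}\to\mc{D}$ such that $Ii\cong Jj$ as tensor functors. It is a \textit{fusion amalgam} if $\mc{D}$ is semisimple. A fusion category is an \textit{amalgamation base} if any two of its embeddings in fusion categories have an amalgam.
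\end{defn}

Let $\mc{D}$ be a finite tensor category. Its tensor product is exact in each variable, and there are natural isomorphisms
\begin{align*}
\Hom(X\otimes Y,Z)&\cong\Hom(X,Z\otimes Y^*), & \Hom(X\otimes{}^*Y,Z)&\cong\Hom(X,Z\otimes Y),\\
\Hom(Y^*\otimes X,Z)&\cong\Hom(X,Y\otimes Z), & \Hom(Y\otimes X,Z)&\cong\Hom(X,{}^*Y\otimes Z).
\end{align*}
We write $[X]$ for the class of $X$ in the Grothendieck ring. The Frobenius--Perron dimension $\FPdim$ is a ring homomorphism on this ring. It is invariant under duality, and its value on a nonzero object is a positive algebraic integer.

The isomorphism classes of invertible objects form a finite group $\Inv(\mc{D})$. Direct sums of invertible objects form a fusion subcategory. For a simple object $W$ put
\[
\Stab(W)=\{g\in\Inv(\mc{D}) : W\otimes g\cong W\}.
\]

\begin{ex}\label{ex:TY}
A \textit{Tambara--Yamagami category} over a finite abelian group $A$ (\cite{TY}) is a $\Z/2$-graded fusion category whose trivial component is $\Vect_A$ and whose other component has a single simple object $\sigma$. It satisfies $\sigma^*\cong\sigma$, $a\otimes\sigma\cong\sigma$ and $\sigma\otimes\sigma\cong\bigoplus_{a\in A}a$, so $\sigma$ is a duality object for $A$. Such categories exist for every $A$.
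\end{ex}

\begin{ex}\label{ex:S3}
The simple objects of $\Rep(S_3)$ are $\unit$, the sign object $s$, and a self-dual object $V$ of dimension $2$. We have $s\otimes V\cong V\cong V\otimes s$ and $V\otimes V\cong\unit\oplus s\oplus V$.
\end{ex}

\subsection{Algebras and relative tensor products}\label{sec:alg}
An algebra $Q$ in $\mc{D}$ is \textit{connected} if $\Hom(\unit,Q)=k$. It is \textit{separable} if its multiplication has a section which is a map of $Q$-bimodules. Denote by $\mc{D}_Q$ and ${}_Q\mc{D}_Q$ the categories of right modules and of bimodules.

Suppose $Q$ is separable. For a right module $M$ the action $M\otimes Q\to M$ has a section in $\mc{D}_Q$. For a left module $N$ the object $M\otimes_QN$ is naturally a direct summand of $M\otimes N$, so it is exact in $M$. If $Q$ lies in a fusion subcategory $\mc{E}$, then $\mc{E}_Q$ is semisimple. If moreover $Q$ is connected, then $Q$ is simple in $\mc{D}_Q$: its submodules lie in $\mc{E}_Q$, and $\End_Q(Q)=\Hom(\unit,Q)=k$.

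If $Q$ is separable and simple as a bimodule, then $({}_Q\mc{D}_Q,\otimes_Q)$ is a finite tensor category, and it is a fusion category when $\mc{D}$ is. An embedding of $\mc{D}$ induces an embedding of ${}_Q\mc{D}_Q$. The fusion categories Morita equivalent to a fusion category $\mc{A}$ are the categories ${}_Q\mc{A}_Q$ with $Q$ connected and separable. See \cite[Chapter 7]{EGNO} for these facts.

\subsection{Graded extensions}\label{sec:ext}
Let $\mc{A}$ be a fusion category and $G$ a finite group. A \textit{$G$-extension} of $\mc{A}$ is a faithfully graded fusion category $\bigoplus_{g\in G}\mc{B}_g$ with $\mc{B}_1=\mc{A}$. An equivalence of extensions preserves the grading and is the identity on $\mc{A}$.

Bimodule categories over $\mc{A}$ are multiplied by the relative tensor product $\boxtimes_{\mc{A}}$ (\cite{ENO}, \cite{Gr}). The classes of the invertible ones form the Brauer--Picard group $\BrPic(\mc{A})$, which is finite \cite{ENO}. It acts on the finite abelian group $\pi=\Inv(Z(\mc{A}))$, where $Z(\mc{A})$ is the center. By \cite[Theorem 1.3]{ENO} every $G$-extension is given by a triple $(c,M,\alpha)$ of the following kind, and every such triple gives a $G$-extension.
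\begin{itemize}
\item[E1.] A homomorphism $c:G\to\BrPic(\mc{A})$, represented by bimodule categories $\mc{B}_g$.
\item[E2.] A system $M$ of bimodule equivalences $\mc{B}_g\boxtimes_{\mc{A}}\mc{B}_h\simeq\mc{B}_{gh}$, associative up to isomorphism. One exists if and only if a class $O_3(c)\in H^3(G,\pi)$ vanishes. The classes of such systems then form a torsor over $H^2(G,\pi)$.
\item[E3.] An associativity constraint $\alpha$ for $M$ satisfying the pentagon axiom. One exists if and only if a class $O_4(c,M)\in H^4(G,k^\times)$ vanishes. The classes of such constraints then form a torsor over $H^3(G,k^\times)$.
\end{itemize}
The data, the obstructions and the torsor actions are all compatible with pullback along group homomorphisms. Pullback to a subgroup corresponds to restriction of the extension.

\section{Stabilizers of Simple Objects}\label{sec:stab}

Throughout this section $\mc{D}$ is a finite tensor category. We first bound the stabilizer of a simple object in terms of its dimension. We then describe two ways of producing a larger simple object when the stabilizer is small.

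\subsection{Divisibility}
The following formula is standard for fusion categories. We include a proof which does not use semisimplicity of $\mc{D}$.

\begin{prop}\label{prop:dim}
Let $Q$ be a connected separable algebra in a fusion subcategory of $\mc{D}$. For a right $Q$-module $M$ and a left $Q$-module $N$ in $\mc{D}$,
\[
\FPdim(M\otimes_QN)=\frac{\FPdim(M)\FPdim(N)}{\FPdim(Q)}.
\]
\end{prop}

\begin{proof}
Every simple object of $\mc{D}_Q$ is a quotient of $X\otimes Q$ for some simple $X\in\mc{D}$, so there are finitely many. Let $M$ and $M'$ be two of them. A section $M\to M\otimes Q$ of the action corresponds by adjunction to a nonzero module map $M^*\otimes M\to Q$. This map is onto because $Q$ is simple. Since $M'$ is a quotient of $M'\otimes Q$, it is also a quotient of $(M'\otimes M^*)\otimes M$. By exactness $M'$ is a composition factor of $X\otimes M$ for some simple $X\in\mc{D}$.

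Let $Y$ be the direct sum of the simple objects of $\mc{D}$. We have shown that $Y\otimes-$ acts on the Grothendieck group of $\mc{D}_Q$ by a matrix with strictly positive entries. The functions $M\mapsto\FPdim(M)$ and $M\mapsto\FPdim(M\otimes_QN)$ are additive on exact sequences. Each is multiplied by $\FPdim(Y)$ when $M$ is replaced by $Y\otimes M$, and the first is strictly positive. By the Frobenius--Perron theorem the second is a scalar multiple of the first. Taking $M=Q$ shows that the scalar is $\FPdim(N)/\FPdim(Q)$.
\end{proof}

Let $W\in\mc{D}$ be simple and let $\mc{E}\subset\mc{D}$ be a fusion subcategory. The algebra ${}^*W\otimes W$ acts on $W$ on the right and on ${}^*W$ on the left. Denote by $Q_{\mc{E}}(W)$ its largest subobject lying in $\mc{E}$. This is a subalgebra, because $\mc{E}$ contains $\unit$ and is closed under tensor products and quotients. The action on $W$ gives isomorphisms
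\begin{equation}\label{eq:Q}
\Hom(U,Q_{\mc{E}}(W))\cong\Hom(W\otimes U,W),\qquad U\in\mc{E}.
\end{equation}
In particular $Q_{\mc{E}}(W)$ is connected.

\begin{cor}\label{cor:div}
If $Q=Q_{\mc{E}}(W)$ is separable, then $\FPdim(W)^2/\FPdim(Q)$ is an algebraic integer.
\end{cor}

\begin{proof}
By Proposition \ref{prop:dim} it is the dimension of $W\otimes_Q{}^*W\in\mc{D}$.
\end{proof}

\begin{cor}\label{cor:stab}
For every simple $W$, the number $\FPdim(W)^2/|\Stab(W)|$ is an algebraic integer.
\end{cor}

\begin{proof}
Let $\mc{E}$ consist of the direct sums of invertible objects, and put $S=\Stab(W)$. By \eqref{eq:Q} we have $Q_{\mc{E}}(W)=\bigoplus_{g\in S}g$, and each summand acts on $W$ by an isomorphism $W\otimes g\to W$. Hence every component $m_{g,h}:g\otimes h\to gh$ of the multiplication is nonzero, and so invertible. The map whose restriction to $g$ is $|S|^{-1}\sum_{h\in S}m_{h,h^{-1}g}^{-1}$ is a section of the multiplication. It is a bimodule map by associativity. Now apply Corollary \ref{cor:div}.
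\end{proof}

\subsection{Enlarging a simple object}

\begin{lem}\label{lem:dual}
Let $\sigma$ be a duality object for $A\le\Inv(\mc{D})$, and let $W$ be simple with $A\cap\Stab(W)=1$. Then $W\otimes\sigma$ is simple, and $\FPdim(W\otimes\sigma)^2=|A|\FPdim(W)^2$.
\end{lem}

\begin{proof}
The definition gives $\FPdim(\sigma)^2=|A|$, which is the second statement. Let $Y\subset W\otimes\sigma$ be a nonzero subobject. Then $Y\otimes\sigma^*$ is a nonzero subobject of $\bigoplus_{a\in A}W\otimes a$, and the summands here are simple and pairwise non-isomorphic. Dualizing $a^{-1}\otimes\sigma\cong\sigma$ gives $\sigma^*\otimes a\cong\sigma^*$. So the set of composition factors of $Y\otimes\sigma^*$ is stable under right multiplication by $A$, and it must contain every $W\otimes a$. Thus $Y\otimes\sigma^*=W\otimes\sigma\otimes\sigma^*$. Comparing dimensions gives $Y=W\otimes\sigma$.
\end{proof}

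\begin{lem}\label{lem:S3}
Let $\mc{E}\subset\mc{D}$ be a tensor subcategory equivalent to $\Rep(S_3)$, with simple objects $\unit,s,V$. Let $W$ be simple with $s\notin\Stab(W)$. Then either $W\otimes V$ is simple, or $\FPdim(W)^2/3$ is an algebraic integer.
\end{lem}

\begin{proof}
Put $w=\FPdim(W)$. Let $Y$ be a simple subobject or a simple quotient of $W\otimes V$. Since $V$ is self-dual, adjunction shows that $W$ is a composition factor of $Y\otimes V$. Since $V\otimes s\cong V$, so is $W\otimes s$, which is not isomorphic to $W$. Hence $\FPdim(Y)\ge w$, and equality forces
\begin{equation}\label{eq:YV}
[Y][V]=[W]+[W][s].
\end{equation}

Assume that $W\otimes V$ is not simple. Choose a simple subobject $Y$, and a simple quotient $Y'$ of $(W\otimes V)/Y$. As $W\otimes V$ has dimension $2w$, both $Y$ and $Y'$ have dimension $w$. So $[W][V]=[Y]+[Y']$, and \eqref{eq:YV} holds for both $Y$ and $Y'$. Multiplying \eqref{eq:YV} on the right by $[V]$ gives
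\[
[Y]+[Y][s]+[W]+[W][s]=2[W][V]=2[Y]+2[Y'].
\]
Therefore $W$ is isomorphic to $Y$ or to $Y'$. In either case \eqref{eq:YV} becomes $[W][V]=[W]+[W][s]$. Also, one of the two isomorphic spaces $\Hom(W,W\otimes V)$ and $\Hom(W\otimes V,W)$ is nonzero, so both are. Because $W$ occurs only once as a composition factor of $W\otimes V$, both spaces are one-dimensional, and the composite of nonzero maps $W\to W\otimes V\to W$ is nonzero.

By \eqref{eq:Q} we now have $Q:=Q_{\mc{E}}(W)\cong\unit\oplus V$. Let $f:W\otimes V\to W$ be the action of the summand $V$. Let $u:\unit\to V\otimes V$ be the coevaluation, with $V^*$ identified with $V$. The map $f'=(f\otimes\id_V)(\id_W\otimes u)$ corresponds to $f$ under adjunction, so it is nonzero, and hence $ff'\ne0$. But $ff'$ is the action on $W$ of the composite of $u$ with the multiplication $V\otimes V\to Q$. This composite is thus a nonzero map $\unit\to Q$. It follows that $V\subset Q$ is not closed under multiplication.

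View $Q$ as an ordinary three-dimensional algebra on which $S_3$ acts by automorphisms. Its Jacobson radical is a subrepresentation which does not contain the identity element, so it is $0$ or $V$. We have just excluded $V$. Hence $Q$ is a semisimple $k$-algebra. Averaging a separability element over $S_3$ shows that $Q$ is separable in $\mc{E}$. Since $\FPdim(Q)=3$, Corollary \ref{cor:div} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:normal}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Let $h\in\Inv(\mc{D})$. If $\sigma$ is a duality object for $A$, then $h\otimes\sigma$ is one for $hAh^{-1}$. If $\mc{E}$ is a tensor subcategory, then $h\otimes\mc{E}\otimes h^{-1}$ is an equivalent one. So the generating set of $N_p$ is stable under conjugation, and $N_p$ is normal.

Consider the simple objects $W$ for which $\FPdim(W)^2$ belongs to $\{1,p,p^2,\dots\}$. There are finitely many of them, and $\unit$ is one. Choose $W$ of maximal dimension among them. By Corollary \ref{cor:stab} the group $\Stab(W)$ is a $p$-group. It therefore suffices to show that $N_p\le\Stab(W)$.

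Let $A$ have order $p$ and admit a duality object $\sigma$. If $A$ is not contained in $\Stab(W)$, then $A\cap\Stab(W)=1$. By Lemma \ref{lem:dual} the object $W\otimes\sigma$ is then simple, with squared dimension $p\FPdim(W)^2$. This contradicts the choice of $W$.

Finally let $p=2$, and let $\unit,s,V$ be the simple objects of a tensor subcategory equivalent to $\Rep(S_3)$. Suppose $s\notin\Stab(W)$. A power of $2$ divided by $3$ is not an algebraic integer, so Lemma \ref{lem:S3} shows that $W\otimes V$ is simple. Its squared dimension is $4\FPdim(W)^2$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $\mc{D}$ be an amalgam. Then $S_3$ is a subgroup of $\Inv(\mc{D})$, and one of its transpositions is the sign object of a copy of $\Rep(S_3)$. By Theorem \ref{thm:normal} this transposition and all its conjugates lie in the $2$-group $N_2$. This is impossible, as they generate $S_3$.

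(2) Suppose such functors exist. The first induces a homomorphism $\varphi:G\to\Inv(\mc{D})$, which is injective or trivial. The second sends the non-invertible simple object of $\mc{T}$ to an object $\sigma$ with
\[
\sigma\otimes\sigma^*\cong\bigoplus_{i=0}^{p-1}\varphi(b)^i,\qquad\varphi(b)\otimes\sigma\cong\sigma.
\]
If $\varphi$ is injective, then $\sigma$ is a duality object for $\langle\varphi(b)\rangle$. Since the conjugates of $b$ generate $G$, the $p$-group $N_p$ then contains $\varphi(G)$, which is absurd.

If $\varphi$ is trivial, then $\sigma\otimes\sigma^*\cong\unit^{\oplus p}$. For a composition factor $Y$ of $\sigma$, the object $Y\otimes Y^*$ is a subquotient of $\unit^{\oplus p}$. It is therefore a direct sum of $\dim\Hom(\unit,Y\otimes Y^*)=\dim\End(Y)=1$ copies of $\unit$. So every composition factor of $\sigma$ has dimension $1$, and $\FPdim(\sigma)$ is an integer. But $\FPdim(\sigma)=\sqrt{p}$.
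\end{proof}

\begin{note}
An inclusion of Hopf algebras induces an embedding of comodule categories. So by Theorem \ref{thm:main}(1) no finite-dimensional Hopf algebra contains both $kS_3$ and its dual in such a way that a transposition equals the sign character. The theorem says more than this, since it asks for no fiber functor on the amalgam.
\end{note}

\section{Amalgams of Graded Extensions}\label{sec:graded}

We prove Theorem \ref{thm:graded} by solving the extension problem over a sufficiently large finite quotient of the free product $F=G_1*G_2$. Removing a cohomological obstruction by passing to a larger finite group is a familiar device (see e.g.\ \cite{WWW}). Here it has to be done while keeping the subgroups $G_1$ and $G_2$, and the data on them, intact.

Fix a finite quotient $\Gamma_0$ of $F$ in which $G_1$ and $G_2$ inject. The finite quotients $\Gamma$ of $F$ lying over $\Gamma_0$ form a directed system, and we regard $G_1$ and $G_2$ as subgroups of each of them.

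\begin{lem}\label{lem:good}
Let $B$ be a finite $\Gamma_0$-module, or the trivial module $k^\times$. For $n\ge2$ restriction gives an isomorphism
\[
\varinjlim_{\Gamma}H^n(\Gamma,B)\stackrel{\sim}{\longrightarrow}H^n(G_1,B)\oplus H^n(G_2,B),
\]
where the limit is taken along inflation maps.
\end{lem}

\begin{proof}
Suppose first that $B$ is finite. The kernel of $F\to G_1\times G_2$ is free of finite rank. Free groups of finite rank are good in the sense of Serre, and goodness passes to overgroups of finite index (\cite[I, \S2.6]{Serre}, \cite[\S3]{GJZ}). So $F$ is good, which means that inflation identifies the left side with $H^n(F,B)$. For $n\ge2$ the Mayer--Vietoris sequence of a free product identifies $H^n(F,B)$ with the right side.

Now let $B=k^\times$. The quotient of $k^\times$ by its torsion subgroup is uniquely divisible. Hence for every finite group $K$ and $n\ge2$ we have $H^n(K,k^\times)=\varinjlim_mH^n(K,\mu_m)$, where $\mu_m$ is the group of $m$-th roots of unity. Apply the first case to $\mu_m$ and interchange the two limits.
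\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
Let $\mc{B}_i$ be given by the triple $(c_i,M_i,\alpha_i)$, as in \S\ref{sec:ext}. The $c_i$ define a homomorphism $c:F\to\BrPic(\mc{A})$. Take for $\Gamma_0$ the image of $F$ in the finite group $G_1\times G_2\times\BrPic(\mc{A})$. Then $c$ factors through $\Gamma_0$, and $\pi$ is a finite $\Gamma_0$-module.

We start with $\Gamma=\Gamma_0$ and enlarge $\Gamma$ four times. Each time we pull back the data already constructed, which does not change their restrictions to $G_1$ and $G_2$.

First, the class $O_3(c)\in H^3(\Gamma,\pi)$ restricts to $O_3(c_i)=0$ on $G_i$. By the injectivity in Lemma \ref{lem:good} it vanishes after enlarging $\Gamma$. Choose a system $M$ as in E2.

Second, the restriction of $M$ to $G_i$ differs from $M_i$ by a class $u_i\in H^2(G_i,\pi)$. By the surjectivity in Lemma \ref{lem:good}, after enlarging $\Gamma$ there is a class in $H^2(\Gamma,\pi)$ restricting to $u_1$ and $u_2$. Correct $M$ by this class, so that its restriction to $G_i$ is equivalent to $M_i$. Fix such equivalences, and use them to regard $\alpha_i$ as an associativity constraint for the restriction of $M$ to $G_i$.

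Third, the existence of $\alpha_i$ shows that $O_4(c,M)\in H^4(\Gamma,k^\times)$ restricts to $0$ on $G_i$. So it vanishes after enlarging $\Gamma$. Choose $\alpha$ as in E3.

Fourth, the restriction of $\alpha$ to $G_i$ differs from $\alpha_i$ by a class in $H^3(G_i,k^\times)$. After enlarging $\Gamma$ these two classes come from one class in $H^3(\Gamma,k^\times)$, and we correct $\alpha$ by it.

The triple $(c,M,\alpha)$ now defines a $\Gamma$-extension $\mc{D}$ of $\mc{A}$ whose restriction to $G_i$ is equivalent to $\mc{B}_i$. Equivalences of extensions are the identity on $\mc{A}$, so $\mc{D}$ is a fusion amalgam.
\end{proof}

\section{Tambara--Yamagami Categories and Amalgamation Bases}\label{sec:TY}

\subsection{A criterion for amalgamation}

\begin{proof}[Proof of Theorem \ref{thm:TY}]
In an amalgam $\mc{D}$ the group $G$ is a subgroup of $\Inv(\mc{D})$, and $\langle b\rangle$ admits a duality object by Example \ref{ex:TY}. By Theorem \ref{thm:normal} the intersection $G\cap N_p$ is a normal $p$-subgroup of $G$ containing $b$. So $b\in O_p(G)$.

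Conversely, suppose that the normal closure $N$ of $b$ is abelian. It is generated by elements of order $p$, so it is elementary abelian, and $N=\langle b\rangle\times N'$ for some subgroup $N'$. The category $\mc{T}\boxtimes\Vect_{N'}$ is a $\Z/2$-extension of $\Vect_{\langle b\rangle}\boxtimes\Vect_{N'}=\Vect_N$. The category $\Vect_G$ is a $G/N$-extension of $\Vect_N$. By Theorem \ref{thm:graded} these two extensions have a fusion amalgam over $\Vect_N$. It contains $\mc{T}$ and $\Vect_G$, compatibly on $\Vect_{\langle b\rangle}$.

If the Sylow $p$-subgroups of $G$ are abelian, then so is $O_p(G)$. In that case the necessary condition and the sufficient condition coincide.
\end{proof}

\begin{ex}
Let $\mc{T}$ be an Ising category, that is, a Tambara--Yamagami category over $\Z/2$, and let $G=S_4$. If $b$ is a double transposition, its normal closure is the Klein four-group, so there is a fusion amalgam. If $b$ is a transposition, then $b\notin O_2(S_4)$, so there is no amalgam.
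\end{ex}

\subsection{Amalgamation bases}

\begin{prop}\label{prop:Morita}
Being an amalgamation base is a Morita invariant of a fusion category.
\end{prop}

\begin{proof}
Let $Q$ be a connected separable algebra in $\mc{A}$, and suppose that $\mc{A}'={}_Q\mc{A}_Q$ is an amalgamation base. By symmetry it suffices to show that $\mc{A}$ is one.

Let $R=Q\otimes Q^*$ be the algebra of internal endomorphisms of the object $Q\in\mc{A}$. Its multiplication is induced by the evaluation $Q^*\otimes Q\to\unit$. This evaluation splits because $\mc{A}$ is semisimple, so $R$ is separable. For any fusion category $\mc{B}$ containing $\mc{A}$, the functor $X\mapsto Q\otimes X\otimes Q^*$ is a tensor equivalence $\mc{B}\to{}_R\mc{B}_R$. In particular $R$ is a simple $R$-bimodule.

Left multiplication is an algebra map $Q\to R$, and it makes $R$ a separable algebra in $\mc{A}'$. An $R$-bimodule in ${}_Q\mc{B}_Q$ is the same thing as an $R$-bimodule in $\mc{B}$, and the two relative tensor products over $R$ agree. We obtain a tensor equivalence
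\begin{equation}\label{eq:back}
\mc{B}\simeq{}_R({}_Q\mc{B}_Q)_R,
\end{equation}
compatible with the embedding of $\mc{A}$.

Now let $\mc{B}$ and $\mc{C}$ be fusion categories containing $\mc{A}$. The fusion categories ${}_Q\mc{B}_Q$ and ${}_Q\mc{C}_Q$ contain $\mc{A}'$, so they have an amalgam $\mc{D}'$ over $\mc{A}'$. By \S\ref{sec:alg} and \eqref{eq:back}, the finite tensor category ${}_R\mc{D}'_R$ is an amalgam of $\mc{B}$ and $\mc{C}$ over $\mc{A}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
By Proposition \ref{prop:Morita} we may take $\mc{A}=\Vect_H$. Choose an element $b$ of prime order $p$ in an abelian normal subgroup of $H$. Its normal closure is abelian. By Theorem \ref{thm:TY} there is a fusion category $\mc{B}$ containing $\Vect_H$ in which $\langle b\rangle$ admits a duality object.

Let $\ell\ne p$ be a prime, and let $G=\mathbb{F}_\ell[H]\rtimes H$, where $H$ acts on its group algebra by left multiplication. Put $\mc{C}=\Vect_G$. The element $b$ does not commute with some $v\in\mathbb{F}_\ell[H]$. The commutator $[b,v]$ then has order $\ell$ and lies in the normal closure of $b$ in $G$.

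In an amalgam $\mc{D}$ of $\mc{B}$ and $\mc{C}$ over $\Vect_H$, the group $G$ would be a subgroup of $\Inv(\mc{D})$, and $b$ would lie in the normal $p$-subgroup $N_p$ of Theorem \ref{thm:normal}. Then $[b,v]\in N_p$, which is impossible.
\end{proof}

\begin{note}\label{note:open}
Two finer questions are not settled here. Theorem \ref{thm:TY} gives no answer when the normal closure of $b$ is a non-abelian $p$-group, as happens for a non-central involution in the dihedral group of order $16$. We also do not know whether $\Vect$ is the only amalgamation base. For example, Theorem \ref{thm:base} does not apply to $\Vect_{A_5}$ or to the Fibonacci category.
\end{note}

\end{document}
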